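\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{REMARK}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{On the Three Spectra Inverse Problem for Euler--Bernoulli Beams
with Measure Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an Euler--Bernoulli cantilever is determined, up to two
scalings, by its spectra under three boundary conditions at one end. No
smoothness is needed: the mass density and the flexibility may be any
positive integrable functions, and point masses and cracks are allowed.
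We also characterize the spectral data of beams with measure coefficients
and give a convergent reconstruction. An example shows that uniqueness can
fail when the mass consists of a dense set of atoms.
\end{abstract}

\section{Introduction}

Let $\mu$ and $\nu$ be finite positive Borel measures with compact support
in $[0,\infty)$. Assume that $\nu\ne0$ and $\nu(\{0\})=0$, put
$L:=\max\supp\nu$, and assume that $\mu([L,\infty))=0$. We call
$B=(\mu,\nu)$ a \emph{beam} of length $L$, with mass distribution $\mu$ and
flexibility $\nu$. Its displacement $u$ and bending moment $M$ satisfy
\begin{equation}\label{eq:sys}
 u''=M\,\nu,\qquad M''=z\,u\,\mu .
\end{equation}
For $d\mu=\rho\,dx$ and $d\nu=dx/EI$ this is the Euler--Bernoulli equation
$(EI\,u'')''=z\rho u$. Atoms of $\mu$ and $\nu$ describe attached masses
and cracks (see the Appendix).

The beam is clamped at $L$, that is, $u=0$ on $[L,\infty)$. At the origin
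we impose one of three conditions and denote the eigenvalues, in increasing
order, as follows:
\begin{center}
\begin{tabular}{lll}
free end, & $M(0)=M'(0)=0$: & $\{\lambda_k\}$,\\
pinned end, & $u(0)=M(0)=0$: & $\{\alpha_k\}$,\\
sliding end, & $u'(0)=M'(0)=0$: & $\{\beta_k\}$.
\end{tabular}
\end{center}
The \emph{data} of $B$ are these three spectra together with the static
compliances
\[
 C_0:=\int d\nu,\qquad C_1:=\int t^2\,d\nu(t).
\]
The two numbers only fix the units. Indeed, dilating both measures by
$a>0$ and multiplying $\nu$ by $b>0$ and $\mu$ by $a^{-2}b^{-1}$ preserves
the spectra and replaces $(C_0,C_1)$ by $(bC_0,a^2bC_1)$.

Let $\mu'$ and $\nu'$ be the densities of the absolutely continuous parts,
and set
\begin{equation}\label{eq:tau}
 h:=(\mu'\nu')^{1/4},\qquad \tau(x):=\int_0^xh(t)\,dt .
\end{equation}
We say that $B$ is \emph{distributed} if $\tau$ is strictly increasing on
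$[0,L]$. This holds, whatever the singular parts, if $\mu'$ and $\nu'$ are
positive almost everywhere on $(0,L)$.

Our first result is that a distributed beam is the only beam having its
data (Theorem \ref{th:uniq}). In particular, the three spectra, the length
and the total mass determine $\rho$ and $EI$ whenever $\rho$ and $1/EI$ are
positive and integrable.

We then describe the possible data (Theorem \ref{th:char}). Put
\begin{equation}\label{eq:pq}
\begin{split}
 p_k&:=C_1\Bigl(1-\frac{\lambda_k}{\alpha_k}\Bigr)
 \prod_{j\ne k}\frac{1-\lambda_k/\alpha_j}{1-\lambda_k/\lambda_j},\\
 q_k&:=C_0\Bigl(1-\frac{\lambda_k}{\beta_k}\Bigr)
 \prod_{j\ne k}\frac{1-\lambda_k/\beta_j}{1-\lambda_k/\lambda_j},
 \qquad r_k:=\sqrt{q_k/p_k}.
\end{split}
\end{equation}
Consider beams with infinite spectrum that are proper in the sense of
Section 2; this covers every beam whose mass accumulates at the origin.
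Their data are characterized by three conditions.
\begin{enumerate}[\ a)]
\item Both $\{\alpha_k\}$ and $\{\beta_k\}$ interlace with $\{\lambda_k\}$,
and $\prod_k\lambda_k/\alpha_k=\prod_k\lambda_k/\beta_k=0$.
\item There is a non-rational complete Bernstein function $Z$ with $Z(0)>0$
and $Z(\lambda_k)=r_k$ for all $k$.
\item An explicit sequence $\mathfrak m_N$, given by \eqref{eq:mN}, is
bounded.
\end{enumerate}
The proof builds a discrete beam from the first $N$ triples
$(\lambda_k,p_k,r_k)$. If the data come from a distributed beam, these
discrete beams converge to it (Theorem \ref{th:conv}).

In the uniqueness theorem it is not enough to assume that $\mu$ and $\nu$
have full support. There is a beam of constant stiffness, with a dense set
of point masses, whose data are also those of a shorter beam (Theorem
\ref{th:nonuniq}). We do not obtain a necessary and sufficient condition
for uniqueness, and we do not single out the data of distributed beams
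among all data.

The three spectra problem goes back to Barcilon \cite{Ba1,Ba2}, who treated
smooth beams; see also McLaughlin \cite{Mc}. Gladwell solved the problem
for a discrete model and found that the data obey total positivity
conditions \cite{G1}, which he carried over to smooth beams \cite{G2,G3}.
Discrete measures are also studied in \cite{BS}, and the identification of
finitely many cracks in \cite{SL}. The general theory of higher order
inverse problems \cite{Yu} now admits distributional lower order
coefficients \cite{Bo1,Bo2,GYB}. A beam is brought to the form used there
by a Liouville transformation, which requires derivatives of $\rho$ and
$EI$. To our knowledge, uniqueness was not known even for continuous
positive $\rho$ and $EI$.

The second order counterpart is Krein's theorem that the spectral function
determines a string with an arbitrary mass distribution \cite{KK,dB}; see
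\cite{EK} for a further extension. Theorem \ref{th:nonuniq} shows that
beams admit no uniqueness theorem of that generality.

Our starting point is the method that Silva and Weder \cite{SW} use for
Jacobi matrices. Two interlacing spectra are the poles and zeros of a
Herglotz function, so a product formula yields the normalizing constants.
Conversely, the same product turns admissible sequences into a spectral
measure, from which an operator is built. We apply this to the pairs
$(\lambda_k,\alpha_k)$ and $(\lambda_k,\beta_k)$. What remains is to find
how the two resulting measures are related, and to show that together they
determine both coefficients.

Section 2 contains the direct spectral theory. Uniqueness is proved in
Section 3. Section 4 contains the characterization, the reconstruction and
the counterexample. The Appendix interprets the atoms of $\mu$ and $\nu$.

\section{Preliminaries}

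We regard $\mu$ and $\nu$ as measures on $\R$. A solution of \eqref{eq:sys}
is a pair of continuous functions satisfying it in the sense of
distributions. The derivatives are locally of bounded variation, and we
take them left continuous. The vector $Y=(u,u',M,M')^\top$ solves a Volterra
equation, so $Y(x)=\Phi(x,t;z)Y(t)$ with a matrix $\Phi$ that is entire in
$z$. For two solutions with the same $z$, the expression
\begin{equation}\label{eq:sympl}
 u\wt M'-u'\wt M-\wt uM'+\wt u'M
\end{equation}
is constant. Hence $\Phi$ is symplectic, and
$\|\Phi(x,t;z)\|=\|\Phi(t,x;z)\|$.

Define $K:L_2(\nu)\to L_2(\mu)$ and its adjoint by
\[
 (Kg)(x)=\int(t-x)_+\,g(t)\,d\nu(t),\qquad
 (K^*f)(t)=\int(t-x)_+\,f(x)\,d\mu(x).
\]
These formulas give continuous functions on $\R$, with $(Kg)''=g\nu$ and
$(K^*f)''=f\mu$. The operator $T:=K^*K$ is nonnegative and of trace class,
with continuous kernel $\int(t-x)_+(t'-x)_+\,d\mu(x)$. We write
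$\ip{\cdot}{\cdot}$ for the inner product of $L_2(\nu)$, and $1$, $t$ for
the constant and the identity function.

A solution is clamped if and only if $u=KM$. In that case
\begin{equation}\label{eq:int}
 M=M(0)+M'(0)\,t+zTM,\qquad u(0)=\ip Mt,\qquad u'(0)=-\ip M1 .
\end{equation}
Conversely, each solution in $L_2(\nu)$ of an equation of the first form
extends to a clamped solution. Thus the $\lambda_k^{-1}$ are the nonzero
eigenvalues of $T$. The next lemma uses a classical positivity argument
\cite{LN}.

\begin{lemma}\label{lem:sign}
The nonzero eigenvalues of $T$ are simple, and every corresponding real
eigenvector $M$ satisfies $\ip Mt\ip M1>0$.
\end{lemma}
\begin{proof}
Put $u=KM$ and suppose that $u(0)\ge0$ and $u'(0)\ge0$. Since $z>0$ and
$M(0)=M'(0)=0$, all Picard iterates are nonnegative on $[0,\infty)$. Hence
$u(x)\ge u(0)+xu'(0)$ there. As $u$ vanishes for large $x$, we get
$Y(0)=0$, a contradiction. The same applies to $-M$, so $u(0)u'(0)<0$.
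Finally, an eigenspace of dimension two would contain an eigenvector with
$u(0)=0$.
\end{proof}

Let $M_k$ be the real unit eigenvector for $\lambda_k^{-1}$ with
$\ip{M_k}t>0$, and let $P_0$ be the projection onto $\ker T=\ker K$. Put
\begin{equation}\label{eq:weights}
 p_k=\ip{M_k}t^2,\qquad q_k=\ip{M_k}1^2,\qquad
 r_k=\ip{M_k}1/\ip{M_k}t>0 .
\end{equation}
The Weyl functions of the beam are
$W_j(z):=\ip{(1-zT)^{-1}t^j}{t^j}$, $j=0,1$, that is,
\begin{equation}\label{eq:W}
 W_1(z)=\|P_0t\|^2+\sum_k\frac{p_k}{1-z/\lambda_k},\qquad
 W_0(z)=\|P_01\|^2+\sum_k\frac{q_k}{1-z/\lambda_k}.
\end{equation}
By \eqref{eq:int}, a pinned eigenfunction satisfies $M=ct+zTM$ and
$\ip Mt=0$. If $z=\lambda_k$, pairing with $M_k$ gives $c=0$, which
contradicts Lemma \ref{lem:sign}. Therefore the $\alpha_k$ are exactly the
zeros of $W_1$. In the same way the $\beta_k$ are the zeros of $W_0$.

Suppose that the spectrum is infinite. By \eqref{eq:W}, $W_0$ and $W_1$ are
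meromorphic Herglotz functions, positive on $(-\infty,0]$, and $\alpha_k$,
$\beta_k$ lie in $(\lambda_k,\lambda_{k+1})$. As in \cite{SW}, the product
representation of such functions \cite[Chap.~VII, Sec.~1]{Le} gives
\begin{equation}\label{eq:prod}
 W_1(z)=C_1\prod_k\frac{1-z/\alpha_k}{1-z/\lambda_k},\qquad
 W_0(z)=C_0\prod_k\frac{1-z/\beta_k}{1-z/\lambda_k}.
\end{equation}
Taking residues, we see that \eqref{eq:weights} agrees with \eqref{eq:pq}.
Letting $z\to-\infty$, we get
\begin{equation}\label{eq:ker}
 \|P_0t\|^2=C_1\prod_k\frac{\lambda_k}{\alpha_k},\qquad
 \|P_01\|^2=C_0\prod_k\frac{\lambda_k}{\beta_k}.
\end{equation}

We call $B$ \emph{proper} if $P_01=P_0t=0$. This holds if $0$ is a limit
point of $\supp\mu$. Indeed, for $g\in\ker K$ the function $Kg$ vanishes on
$\supp\mu$, so its value $\ip gt$ and its right derivative $-\ip g1$ at $0$
are zero. If $B$ is distributed, then $\supp\mu=\supp\nu=[0,L]$. In this
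case $Kg=0$ forces $g\nu=0$, so $\ker T=\{0\}$ and the spectrum is
infinite.

\begin{lemma}\label{lem:cont}
Let beams $(\mu_n,\nu_n)$, supported in a fixed compact interval, converge
weakly to a pair of measures $(\mu,\nu)$. Then
$\ip{T_n^jt^a}{t^b}\to\ip{T^jt^a}{t^b}$ for $j\ge0$ and $a,b\in\{0,1\}$. If
the limit is a beam, then $\lambda_k$, $p_k$ and $r_k$ converge for every
$k\le\operatorname{rank}T$, and the other eigenvalues tend to infinity.
\end{lemma}
\begin{proof}
The numbers $\ip{T^jt^a}{t^b}$ and $\tr T^{j+1}$ are integrals of
continuous functions against products of $\mu$ and $\nu$, so they converge.
The traces are the moments of $\sum_k\lambda_k^{-1}\delta_{1/\lambda_k}$,
and this gives the convergence of the eigenvalues. The other numbers are
the moments of the spectral measures of $T$ for the vectors $1$ and $t$.
These measures converge weakly. Since the limiting eigenvalues are simple
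and isolated, the weights converge.
\end{proof}

A \emph{complete Bernstein function} is a function
\begin{equation}\label{eq:cbf}
 Z(\lambda)=a+b\lambda+\int_{(0,\infty)}\frac{\lambda}{\lambda+s}\,d\sigma(s),
\end{equation}
where $a,b\ge0$, $\sigma\ge0$ and $\int(1+s)^{-1}d\sigma<\infty$. We use
the following facts \cite[Chaps.~6 and 7]{SSV}. These functions are exactly
the nonnegative functions on $(0,\infty)$ that extend holomorphically to
$\mathbb C\setminus(-\infty,0]$ with $\im Z\ge0$ for $\im\lambda>0$. If
$Z\ne0$ belongs to the class, so does $\lambda/Z$. A sequence in the class
that is bounded at one positive point has a subsequence converging locally
uniformly on $(0,\infty)$ to a member of the class.

\section{Beams with distributed mass and flexibility}

\subsection{Growth and decay of solutions}

For $z=-\xi^4$ with $\xi$ large, we compare \eqref{eq:sys} on short
intervals with a system with constant coefficients. Given $I=[a,a+\ell)$,
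put
\[
 m=\mu(I)+\ell^2,\quad n=\nu(I)+\ell^2,\quad
 h_I=(mn/\ell^2)^{1/4},\quad w=\xi\ell h_I,
\]
\[
 \delta_I=\Bigl|\frac\mu m-\frac{dx}\ell\Bigr|(I)
 +\Bigl|\frac\nu n-\frac{dx}\ell\Bigr|(I)\le4 .
\]
Lebesgue's differentiation theorem shows that, for almost every $t$,
\begin{equation}\label{eq:leb}
 h_I\to h(t),\quad\text{and}\quad\delta_I\to0\ \text{ if }h(t)>0,
\end{equation}
as $I\ni t$ shrinks to $t$. In the variables
$y=(u,\ \ell u'/w,\ \ell nM/w^2,\ \ell^2nM'/w^3)$ the system becomes
\begin{equation}\label{eq:scaled}
 dy=w\Bigl(y_2\frac{dx}\ell,\ y_3\frac{d\nu}n,\ y_4\frac{dx}\ell,\
 -y_1\frac{d\mu}m\Bigr).
\end{equation}
Let $S$ be the orthogonal matrix $y\mapsto(y_2,y_3,y_4,-y_1)$. Its
eigenvalues have real parts $\pm1/\sqrt2$. Let $\Psi(x)$ be the transfer
matrix of \eqref{eq:scaled} from $a$ to $x\in[a,a+\ell]$. Duhamel's formula
and Gronwall's inequality give
\begin{equation}\label{eq:duh}
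 \|\Psi(x)\|\le e^{w(1/\sqrt2+\delta_I)},\qquad
 \|\Psi(a+\ell)-e^{wS}\|\le e^{w/\sqrt2}\,(e^{w\delta_I}-1).
\end{equation}

\begin{lemma}\label{lem:growth}
For every beam and every $x>0$ there is a constant $C$ such that
$\|\Phi(t,t';z)\|\le Ce^{C|z|^{1/4}}$ for $t,t'\in[0,x]$ and
$z\in\mathbb C$. Moreover, as $\xi\to\infty$,
\[
 \sup_{0\le t\le x}\|\Phi(0,t;-\xi^4)\|
 \le\exp\bigl(\xi\tau(x)/\sqrt2+o(\xi)\bigr).
\]
\end{lemma}
\begin{proof}
Take $I=[0,x)$ and $\xi=\max(1,|z|^{1/4})$. For general $z$ the last entry
of \eqref{eq:scaled} only acquires a factor of modulus at most one.
Gronwall's inequality bounds the transfer matrices by $e^{4w}$, and the
first claim follows.

Now divide $[0,x)$ into $N$ equal intervals. For fixed $N$, the changes of
variables cost a fixed power of $\xi$. Hence \eqref{eq:duh} yields
\[
 \limsup_{\xi\to\infty}\frac1\xi\log\sup_{t\le x}\|\Phi(t,0;-\xi^4)\|
 \le\sum_I\ell\,h_I\bigl(1/\sqrt2+\delta_I\bigr).
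\]
The right side is the integral of a step function. By \eqref{eq:leb}, these
step functions tend to $h/\sqrt2$ almost everywhere as $N\to\infty$. They
are bounded in $L_2(0,x)$, because
$\sum\ell h_I^2\le(\sum m)^{1/2}(\sum n)^{1/2}$. So the integrals tend to
$\tau(x)/\sqrt2$.
\end{proof}

\begin{lemma}\label{lem:decay}
For every beam, every $x>0$ and $j=0,1$, as $\xi\to\infty$,
\[
 \int_{[x,\infty)}\bigl|(1+\xi^4T)^{-1}t^j\bigr|^2d\nu
 \le\exp\bigl(-\sqrt2\,\xi\tau(x)+o(\xi)\bigr).
\]
\end{lemma}
\begin{proof}
For a real solution with $z=-\xi^4$ put $E=uM'-u'M$. Then
$dE=-M^2d\nu-\xi^4u^2d\mu$, so $E$ is nonincreasing. For the clamped
solution with $M=(1+\xi^4T)^{-1}t^j$, the function $E$ vanishes to the
right of $L$. Thus $E\ge0$, the integral in the lemma is at most $E(x)$,
and $E(0)=W_j(-\xi^4)\le C_j$ by \eqref{eq:int}.

In the variables $y$, $E$ is a positive multiple of
$\mathcal E(y):=y_1y_4-y_2y_3$. Along $y(s)=e^{sS}y$ we have
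$\frac d{ds}\mathcal E=-y_1^2-y_3^2$, and this vanishes on an interval only
if $y=0$. Hence there is $c_1>0$ with
\[
 \mathcal E(y)-\mathcal E(e^{wS}y)\ge c_1|y|^2,\qquad w\ge1 .
\]
The space $\R^4$ is the orthogonal sum of two planes on which $e^{sS}$
multiplies lengths by $e^{-s/\sqrt2}$ and $e^{s/\sqrt2}$, respectively.
Integrating $\frac d{ds}\mathcal E$ from $-\infty$ shows that $\mathcal E$
is negative definite on the second plane. So $\mathcal E(y)$ is at most
$c_2$ times the squared length of the component of $y$ in the first plane,
and $\mathcal E(e^{wS}y)\le c_2e^{-\sqrt2w}|y|^2$. With $c=c_1/(2c_2)$ we
obtain
\begin{equation}\label{eq:model}
 \mathcal E(y)-\bigl(1+ce^{\sqrt2w}\bigr)\mathcal E(e^{wS}y)
 \ge\tfrac12c_1|y|^2,\qquad w\ge1 .
\end{equation}

Fix $R>0$ and divide $[0,x)$ into intervals of length $\ell=R/\xi$ and a
shorter remainder. For $t$ in one of the full intervals $[a,a+\ell)$, let
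$\gamma_\xi(t)\ge0$ be the supremum of the $\gamma$ such that
$E(a)\ge e^\gamma E(a+\ell)$ for all real solutions with $E(a+\ell)\ge0$.
Put $\gamma_\xi=0$ on the remainder. For our clamped solution,
\[
 E(x)\le E(0)\exp\Bigl(-\frac\xi R\int_0^x\gamma_\xi\,dt\Bigr).
\]
Suppose that \eqref{eq:leb} holds at $t$ and that $Rh(t)\ge1$. By
\eqref{eq:duh}, the matrix $\Psi(a+\ell)$ of the interval containing $t$
tends to $e^{Rh(t)S}$. The positive definiteness in \eqref{eq:model}
survives small perturbations of this matrix, so
$\liminf\gamma_\xi(t)\ge\sqrt2Rh(t)+\log c$. Since $\gamma_\xi\ge0$, there
is an absolute constant $c_3$ such that
$\liminf\gamma_\xi\ge\sqrt2Rh-c_3$ almost everywhere. By Fatou's lemma,
\[
 \liminf_{\xi\to\infty}\frac1R\int_0^x\gamma_\xi\,dt
 \ge\sqrt2\,\tau(x)-\frac{c_3x}R .
\]
Now let $R\to\infty$.
\end{proof}

\subsection{Recovering the beam from three spectra}

Objects attached to a second beam $\wt B$ carry a tilde. The following
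lemma shows that an equivalence of spectral data respects the time
\eqref{eq:tau}. The use of an entire function to compare subspaces is in
the spirit of de Branges' ordering theorem \cite{dB} and of Bennewitz's
work on Sturm--Liouville equations \cite{Be}.

\begin{lemma}\label{lem:support}
Let $U:L_2(\nu)\to L_2(\wt\nu)$ be bounded, with $UT=\wt TU$, $UP_0=0$,
$U1=1$ and $Ut=t$. If $\tau(x)<\wt\tau(y)$, then $U$ maps functions
vanishing outside $[0,x)$ to functions vanishing outside $[0,y)$.
\end{lemma}
\begin{proof}
Let $f\in L_2(\nu)$ vanish outside $[0,x)$. Let $(u,G)$ be the solution of
\[
 u''=(G+f)\nu,\qquad G''=zu\mu
\]
that vanishes on $[x,\infty)$. For $s\le x$ it is given by
\[
 (u,u',G,G')^\top(s)=-\int_{[s,x)}\Phi(s,t;z)\,(0,1,0,0)^\top f(t)\,d\nu(t).
\]
By Lemma \ref{lem:growth}, $v(z):=G+f$ is an entire $L_2(\nu)$-valued
function of order at most $1/4$, and
\begin{equation}\label{eq:G0}
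 |G(0)|+|G'(0)|\le\exp\bigl(\xi\tau(x)/\sqrt2+o(\xi)\bigr),
 \qquad z=-\xi^4 .
\end{equation}
Note that $v(0)=f$. Since $u=Kv$, we have $v=f+G(0)+G'(0)t+zTv$. Thus, for
$z<0$,
\[
 Uv(z)=U(1-zT)^{-1}f+G(0)(1-z\wt T)^{-1}1+G'(0)(1-z\wt T)^{-1}t .
\]

Let $g\in L_2(\wt\nu)$ vanish on $[0,y)$, and put $F(z)=\ip{Uv(z)}g$. As
$z\to-\infty$, the first term above tends to $UP_0f=0$. The contributions
of the other two terms to $F$ tend to zero by \eqref{eq:G0} and Lemma
\ref{lem:decay} for $\wt B$, because $\tau(x)<\wt\tau(y)$. An entire
function of order less than $1/2$ that is bounded on a ray is constant, by
the Phragm\'en--Lindel\"of theorem. Hence $F\equiv0$, and
$\ip{Uf}g=F(0)=0$.
\end{proof}

\begin{theorem}\label{th:uniq}
Let $B$ be a distributed beam. If a beam $\wt B$ has the same three spectra
and the same $C_0$, $C_1$, then $\wt B=B$.
\end{theorem}
\begin{proof}
By \eqref{eq:pq} and \eqref{eq:ker}, the two beams have the same $p_k$ and
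$q_k$, and $\wt B$ is proper. By Lemma \ref{lem:sign},
$\ip{M_k}1=\sqrt{q_k}$ and $\ip{M_k}t=\sqrt{p_k}$ for both beams. Put
\[
 U:=\sum_k\ip{\cdot}{M_k}\wt M_k .
\]
Since $\ker T=\{0\}$, $U$ is an isometry. Both $U$ and $U^*$ satisfy the
hypotheses of Lemma \ref{lem:support}, the latter with the beams
interchanged.

First, $\wt\tau(\infty)\ge\tau(L)$. Otherwise the lemma would imply that
$U^*1=1$ vanishes outside $[0,x)$ for some $x<L$, which is false. Hence,
for each $x\in(0,L)$, the set $\{y:\wt\tau(y)=\tau(x)\}$ is a nonempty
compact interval. These intervals are disjoint and ordered like the points
$x$. Let $X$ be the set of $x$ for which the interval is a single point
$y(x)$ and $\nu(\{x\})=\wt\nu(\{y(x)\})=0$. The complement of $X$ in
$(0,L)$ is countable.

Write $\chi_x$ for multiplication by the indicator of $[0,x)$, and let
$x\in X$, $y=y(x)$. We have $\tau(x)<\wt\tau(y')$ for all $y'>y$, and
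$\wt\tau(y)<\tau(x')$ for all $x'>x$. Lemma \ref{lem:support} therefore
gives $U\chi_x=\chi_yU\chi_x$ and $U^*\chi_y=\chi_xU^*\chi_y$. Taking the
adjoint of the second identity, we conclude that
\begin{equation}\label{eq:nest}
 U\chi_x=\chi_{y(x)}U,\qquad x\in X .
\end{equation}
Apply this to $1$ and $t$. Since $U$ is an isometry, for $x<x'$ in $X$,
\[
 \int_{[x,x')}t^j\,d\nu=\int_{[y(x),y(x'))}t^j\,d\wt\nu,\qquad j=0,1 .
\]
The integral with $j=0$ is positive. So the two restricted measures have a
common barycenter, which lies in both $[x,x']$ and $[y(x),y(x')]$. As
$x'\downarrow x$ we have $y(x')\downarrow y(x)$, and therefore $y(x)=x$.

It follows from \eqref{eq:nest} that $\nu=\wt\nu$ on $[0,L)$. The total
masses and the first moments of $\nu$ and $\wt\nu$ agree, so the rest of
$\wt\nu$ is $\nu(\{L\})\delta_L$. Thus $\nu=\wt\nu$. The operator $U$ fixes
$1$ and the indicators of $[0,x)$, $x\in X$, so it is the identity, and
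$T=\wt T$. Comparing the continuous kernels on the diagonal, we get
\[
 \int(t-x)_+^2\,d\mu(x)=\int(t-x)_+^2\,d\wt\mu(x),\qquad t\le L .
\]
Three differentiations give $\mu=\wt\mu$.
\end{proof}

\begin{remark}
A beam having only the same three spectra as $B$ can be rescaled so that
$C_0$ and $C_1$ also agree. It is therefore a rescaling of $B$. If it has
the same length and total mass as well, it equals $B$.
\end{remark}

\section{Beams with arbitrary measure coefficients}

\subsection{Interpolation and discrete beams}

The next two lemmas give the relation between the two sets of weights.

\begin{lemma}\label{lem:Z}
For a beam $B$, let $(u,M)$ be the solution with $u=0$ and $M=L-x$ for
$x\ge L$. Then $Z_B(z):=-M'(0)/M(0)$ is a complete Bernstein function with
$Z_B(0)=1/L$ and $Z_B(\lambda_k)=r_k$ for all $k$.
\end{lemma}
\begin{proof}
Put $\theta=-u'$ and $Q=-M'$. For $z\ge0$, iteration from $L$ shows that
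$u,\theta,M,Q$ are nonnegative on $[0,L]$, and that $M(0)\ge L$. Clearly
$Z_B(0)=1/L$. For $z=\lambda_k$, the form \eqref{eq:sympl} of $(u,M)$ and
$(KM_k,M_k)$ vanishes to the right of $L$. Its value at $0$ gives
$\ip{M_k}1M(0)=\ip{M_k}tQ(0)$, that is, $Z_B(\lambda_k)=r_k$.

Fix $z$ with $0<\arg z<\pi$. Consider the closed set of vectors
$(u,\theta,M,Q)$ whose entries are nonnegative multiples of
$e^{ia_1},\dots,e^{ia_4}$ for some
\[
 a_1\le a_2\le a_3\le a_4\le a_1+\arg z .
\]
It contains $(0,0,0,1)$. For $c\ge0$ it is preserved by each of the maps
\[
 u\mapsto u+c\theta,\quad \theta\mapsto\theta+cM,\quad
 M\mapsto M+cQ,\quad Q\mapsto Q+czu,
\]
since each one moves an angle toward the next without passing it. If $\mu$
and $\nu$ have finite support, propagation from the right of $L$ to $0$ is
a composition of such maps. Hence $\im(Q(0)\overline{M(0)})\ge0$.

This inequality extends to all beams by weak approximation on $[0,L]$.
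Indeed, the Taylor coefficients in $z$ of $Q(0)$ and $M(0)$ are integrals
of continuous functions against products of $\mu$ and $\nu$, and the first
bound in Lemma \ref{lem:growth} is uniform for bounded total masses. So the
meromorphic function $Z_B$ satisfies $\im Z_B\ge0$ in the upper half-plane.
In particular it has no poles there, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:irr}
If the spectrum of a beam is infinite, no rational function takes the value
$r_k$ at $\lambda_k$ for every $k$.
\end{lemma}
\begin{proof}
Call an open interval \emph{charged} if it has positive measure for both
$\mu$ and $\nu$. There are arbitrarily large families of disjoint charged
intervals. Otherwise every point would have uncharged one-sided
neighborhoods. By compactness, $[0,L]$ would split into finitely many points
and uncharged intervals. The off-diagonal blocks of $K$ for this partition
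have rank at most two and the diagonal blocks vanish, so $K$ would have
finite rank.

If the lemma fails, there are real polynomials $A_1,A_0$, not both zero and
both vanishing at $0$, with $A_1(1/\lambda_k)+A_0(1/\lambda_k)r_k=0$ for all
$k$. Then $A_1(T)t+A_0(T)1=0$ in $L_2(\nu)$. By Horner's rule this element
is $g_d$, where $g_0$ is a nonzero affine function and $g_{j+1}-K^*Kg_j$ is
affine. In the list of continuous functions
\[
 g_d,\ Kg_{d-1},\ g_{d-1},\ \dots,\ Kg_0,\ g_0,
\]
any two consecutive members $\varphi,\psi$ satisfy $\varphi''=\psi\mu$ or
$\varphi''=\psi\nu$.

Suppose that $\varphi$ has zeros $s_1<s_2<s_3$ in three disjoint charged
intervals. Its second divided difference at these points is zero. It is
also the integral of $\psi$ against a nonzero positive measure on
$(s_1,s_3)$. So $\psi$ has a zero in the convex hull of the three
intervals. Start from $2\cdot3^{2d}$ disjoint charged intervals, each of
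which contains a zero of $g_d$, and merge them in consecutive triples $2d$
times. We find two zeros of $g_0$, a contradiction.
\end{proof}

Given a function $Z$, put
\[
 f_1=1,\qquad f_2=Z,\qquad f_{i+2}(\lambda)=\lambda f_i(\lambda).
\]
The following Chebyshev property is familiar from the theory of Nikishin
systems \cite{NS}. It links condition b) with Gladwell's total positivity
conditions.

\begin{lemma}\label{lem:det}
If $Z$ is a non-rational complete Bernstein function and
$0\le s_1<\dots<s_n$, then $\det\bigl(f_i(s_k)\bigr)_{i,k=1}^n>0$.
\end{lemma}
\begin{proof}
We use induction on $n$. Put $D=Z-Z(s_1)$ and $Z_1=(\lambda-s_1)/D$. By
\eqref{eq:cbf},
\[
 \frac\lambda{Z_1(\lambda)}
 =b\lambda+\int\frac\lambda{\lambda+s}\,\frac{s\,d\sigma(s)}{s+s_1}.
\]
Hence $Z_1$ is again a non-rational complete Bernstein function.
Unitriangular row operations replace $f_1,f_2,\dots$ by
\[
 1,\ D,\ (\lambda-s_1),\ (\lambda-s_1)D,\ \lambda(\lambda-s_1),\
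 \lambda(\lambda-s_1)D,\ \dots
\]
Expand along the first column and take the factor $D(s_k)>0$ out of each
remaining column. The rows become
$1,Z_1,\lambda-s_1,\lambda Z_1,\lambda(\lambda-s_1),\dots$. Further
unitriangular operations give the determinant of order $n-1$ for $Z_1$.
\end{proof}

Suppose that $r_k=Z(\lambda_k)$ with $Z$ as in Lemma \ref{lem:det}. The
numbers $f_i(\lambda_k)$ are $1,r_k,\lambda_k,\lambda_kr_k,\dots$, so they
depend only on the data. For $N\ge2$ the linear system below has a unique
solution $c_1,\dots,c_N$, and we define $\mathfrak m_N$ by
\begin{equation}\label{eq:mN}
 \sum_{k=1}^Nc_kf_i(\lambda_k)=\delta_{i1}\quad(1\le i\le N),\qquad
 \mathfrak m_N:=\sum_{k=1}^N\frac{c_k^2}{\lambda_kp_k}.
\end{equation}
The discrete beam in the next lemma is Gladwell's \cite{G1}. We include a
proof because we need its length and its mass.

\begin{lemma}\label{lem:disc}
Let $N\ge2$, $0<\lambda_1<\dots<\lambda_N$, $p_k>0$ and $r_k=Z(\lambda_k)$,
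where $Z$ is a non-rational complete Bernstein function. From these $3N$
numbers one can construct a beam
\[
 B_N=\Bigl(\sum_{j=1}^Nm_j\delta_{t_{j-1}},\ \sum_{j=1}^Nn_j\delta_{t_j}\Bigr),
 \qquad 0=t_0<t_1<\dots<t_N,
\]
whose free eigenvalues and numbers \eqref{eq:weights} are the given ones.
It satisfies $\ker T=\{0\}$, $\sum_jm_j=\mathfrak m_N$ and $Z(0)\,t_N<1$.
\end{lemma}
\begin{proof}
In $\R^N$ put $\Lambda=\operatorname{diag}(\lambda_k)$ and
$v_i=(\sqrt{p_k}\,f_i(\lambda_k))_k$, so that $\Lambda v_i=v_{i+2}$. By
Lemma \ref{lem:det}, applied to $Z$ and to $\lambda/Z$, all $j\times j$
minors of $(v_i,\dots,v_{i+j-1})$ are positive. Apply the Gram--Schmidt
process to $v_3,\dots,v_{N+2}$, and let $e_j$ be $(-1)^{j-1}$ times the
$j$-th resulting vector. Then $\ip{v_2}{e_j}$ is a positive multiple of
\[
 \det\bigl(\ip{v_i}{v_l}\bigr)_{2\le i\le j+1,\ 3\le l\le j+2},
\]
which is positive by the Cauchy--Binet formula. Define
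\[
 n_j=\ip{v_2}{e_j}^2,\qquad t_j=\ip{v_1}{e_j}/\ip{v_2}{e_j}.
\]
Since $e_1$ is a positive multiple of $v_3$, we have $t_1>0$.

Represent $g\in\R^N$ by $G_j=\ip g{e_j}/\sqrt{n_j}$. Then $v_2$ and $v_1$
are represented by $\mathbf 1=(1,\dots,1)$ and $\mathbf t=(t_1,\dots,t_N)$.
Also $\ip{\Lambda g}g=G^\top AG$, where
$A_{jl}=\sqrt{n_jn_l}\ip{\Lambda e_j}{e_l}$. The matrix $A$ is positive
definite and pentadiagonal, with $A_{j,j+2}>0$. Hence $A=D^\top D$, where
$D$ is lower triangular, $D_{jl}=0$ for $l<j-2$, $D_{jj}>0$ and
$D_{j,j-2}>0$.

Since $\Lambda v_1=v_3$ and $\Lambda v_2=v_4$, we have
$(A\mathbf t)_j=0$ for $j\ge2$, $(A\mathbf 1)_j=0$ for $j\ge3$, and
$(A\mathbf 1)_2<0$. As $D^\top$ is upper triangular with positive diagonal,
the same statements hold for $D\mathbf t$ and $D\mathbf 1$. Applying the
$j$-th row of $D$ to $\mathbf t-t_{j-1}\mathbf 1$ gives
\[
 D_{22}(t_2-t_1)=-t_1(D\mathbf 1)_2>0,\qquad
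 D_{jj}(t_j-t_{j-1})=D_{j,j-2}(t_{j-1}-t_{j-2})\quad(j\ge3).
\]
Thus the $t_j$ increase.

Regard $G$ as the piecewise linear function that equals $G_j$ at $t_j$ and
vanishes on $(-\infty,0]$. Let $J_j(G)$ be the jump of its slope at
$t_{j-1}$. The relations above show that
$(DG)_j=D_{jj}(t_j-t_{j-1})J_j(G)$. Put
$m_j=(D_{jj}(t_j-t_{j-1}))^{-2}$. This defines $B_N$, and $g\mapsto G$ is a
unitary map onto its space $L_2(\nu)$, with
\[
 \ip{\Lambda g}g=\sum_jJ_j(G)^2/m_j .
\]
For $G=K^*f$ we have $J_j(G)=m_jf(t_{j-1})$, so $K\Lambda K^*$ is the
identity. Therefore $T=\Lambda^{-1}$. As $v_1$ and $v_2$ correspond to $t$
and $1$, the spectral assertions follow.

Let $g$ solve $Kg=1$ in $L_2(\mu)$. Then $Kg=1$ on $[0,t_{N-1}]$. Hence
$\ip g{v_1}=1$, $\ip g{v_2}=0$, and $g$ is orthogonal to
$e_1,\dots,e_{N-2}$, that is, to $v_3,\dots,v_N$. So the numbers
$c_k=\sqrt{p_k}\,g_k$ solve the system in \eqref{eq:mN}, and
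$\sum m_j=\|Kg\|^2=\ip{\Lambda^{-1}g}g=\mathfrak m_N$.

Finally, $\ip{\cdot}{e_N}$ is proportional to
$\det(\,\cdot\,,v_3,\dots,v_{N+1})$. Expanding the determinant of Lemma
\ref{lem:det} with nodes $0,\lambda_1,\dots,\lambda_N$ along its first
column, we obtain
\[
 0<\bigl(1-Z(0)\,t_N\bigr)
 \det\bigl(f_{i+1}(\lambda_k)\bigr)_{i,k=1}^N .
\]
The last determinant is positive, so $Z(0)\,t_N<1$.
\end{proof}

\begin{lemma}\label{lem:mass}
For a beam with infinite spectrum, $\mathfrak m_N\le\mu([0,L))$ for all
$N\ge2$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:Z}--\ref{lem:det}, the system in \eqref{eq:mN} is
nonsingular for every such beam. By Lemma \ref{lem:cont}, it is enough to
consider smooth positive densities on $[0,L]$. For these we use a theorem
of Gantmacher and Krein \cite[Chaps.~III and IV]{GK}: a nontrivial linear
combination of the first $N$ modes $KM_1,\dots,KM_N$ of a cantilever has at
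most $N-1$ zeros in $(0,L)$.

Put
\[
 y_{2j+1}=\sum_{k=1}^N\frac{c_k\lambda_k^j}{\sqrt{p_k}}\,M_k,\qquad
 y_{2j}=Ky_{2j+1},\qquad j\ge0 .
\]
In the list $y_0',y_1,y_1',y_2,y_2',\dots$ each function is the derivative
of the preceding one times a positive function. Those with even index
vanish at $L$, and those with odd index vanish at $0$. Moreover
\[
 y_{2j}(0)=\sum_kc_k\lambda_k^j,\qquad
 y_{2j}'(0)=-\sum_kc_kr_k\lambda_k^j .
\]
By \eqref{eq:mN}, $y_0(0)=1$, and the first $N-1$ of the functions
$y_0',y_2,y_2',y_4,\dots$ vanish at both endpoints.

By Rolle's theorem, the number of zeros in $(0,L)$ does not decrease along
the list, and it increases after each of these $N-1$ functions. If $y_0'$
had a zero in $(0,L)$, then $y_{2N}$ would have at least $N$, contrary to
the theorem quoted. Hence $y_0$ decreases from $1$ to $0$, and
$\mathfrak m_N=\ip{Ty_1}{y_1}=\int y_0^2\,d\mu\le\mu([0,L))$.
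\end{proof}

\subsection{Necessary and sufficient conditions}

\begin{theorem}\label{th:char}
Let $C_0,C_1>0$, and let $\{\lambda_k\}$, $\{\alpha_k\}$, $\{\beta_k\}$ be
increasing sequences of positive numbers tending to infinity. They are the
data of a proper beam if and only if the following conditions hold.
\begin{enumerate}[\ a)]
\item $\lambda_k<\alpha_k<\lambda_{k+1}$ and
$\lambda_k<\beta_k<\lambda_{k+1}$ for all $k$, and
\[
 \prod_k\frac{\lambda_k}{\alpha_k}=\prod_k\frac{\lambda_k}{\beta_k}=0 .
\]
Then \eqref{eq:pq} defines positive numbers $p_k$, $q_k$, $r_k$.
\item There is a non-rational complete Bernstein function $Z$ with $Z(0)>0$
and $Z(\lambda_k)=r_k$ for all $k$. Then \eqref{eq:mN} defines the numbers
$\mathfrak m_N$.
\item $\sup_N\mathfrak m_N<\infty$.
\end{enumerate}
For every $Z$ as in b), the beam can be chosen of length at most $1/Z(0)$.
\end{theorem}
\begin{proof}
For a proper beam, a) was obtained in Section 2, b) follows from Lemmas
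\ref{lem:Z} and \ref{lem:irr}, and c) from Lemma \ref{lem:mass}.

Conversely, assume a), b) and c). By interlacing, the products in
\eqref{eq:prod} converge to meromorphic Herglotz functions that are
positive on $(-\infty,0]$. By a), they tend to zero as $z\to-\infty$. Their
partial fraction expansions \cite[Chap.~VII, Sec.~1]{Le} are therefore
\begin{equation}\label{eq:frac}
 \sum_k\frac{p_k}{1-z/\lambda_k}\quad\text{and}\quad
 \sum_k\frac{q_k}{1-z/\lambda_k}.
\end{equation}
In particular $\sum p_k=C_1$ and $\sum q_k=C_0$.

The beams $B_N$ of Lemma \ref{lem:disc} are supported in $[0,1/Z(0)]$.
Their total masses are bounded by c), and their total flexibilities are
$\sum_{k\le N}q_k\le C_0$. So a subsequence converges weakly to a pair
$(\mu,\nu)$. By Lemma \ref{lem:cont}, its operator $T$ satisfies
\[
 \ip{T^jt}t=\sum_kp_k\lambda_k^{-j},\qquad
 \ip{T^j1}1=\sum_kq_k\lambda_k^{-j},\qquad j\ge0 .
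\]
Hence the spectral measures of $T$ for $t$ and $1$ are
$\sum p_k\delta_{1/\lambda_k}$ and $\sum q_k\delta_{1/\lambda_k}$. Neither
has an atom at zero, so $P_0t=P_01=0$. This forces $\nu(\{0\})=0$, because
the indicator of $\{0\}$ lies in $\ker K$.

Remove the part of $\mu$ on $[\max\supp\nu,\infty)$, which does not affect
$T$. The result is a proper beam with compliances $C_0$, $C_1$ and Weyl
functions \eqref{eq:frac}. By Lemma \ref{lem:sign}, its free eigenvalues
are the poles of these functions. Its pinned and sliding eigenvalues are
their zeros. These are the three given sequences.
\end{proof}

Together with Theorem \ref{th:uniq}, this proof yields a reconstruction
method: compute $p_k$ and $r_k$ from \eqref{eq:pq}, form $B_N$, and let
$N\to\infty$.

\begin{theorem}\label{th:conv}
If $B=(\mu,\nu)$ is distributed, the beams $B_N$ built from its data
converge weakly to $B$. Their lengths tend to $L$ and their total masses
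tend to $\mu([0,L))$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:disc} with $Z=Z_B$, the length of $B_N$ is less than $L$.
By Lemma \ref{lem:mass}, its mass is at most $\mu([0,L))$. Let
$(\mu_*,\nu_*)$ be a weak limit point. The preceding proof and Theorem
\ref{th:uniq} give $\nu_*=\nu$, and $\mu_*=\mu$ on $[0,L)$. The bound on
the mass gives $\mu_*(\{L\})=0$. So the whole sequence converges to $B$,
and so do the total masses. The lengths converge because $L\in\supp\nu$.
\end{proof}

\subsection{Failure of uniqueness}

\begin{theorem}\label{th:nonuniq}
Let $\nu$ be Lebesgue measure on $[0,1]$. There is a purely atomic measure
$\mu$ with $\supp\mu=[0,1]$ such that $(\mu,\nu)$ has the same data as a
beam of length at most $6/7$.
\end{theorem}
\begin{proof}
We add masses one at a time and keep an interpolating function whose value
at zero is $7/6$.

\emph{Step 1: the effect of a small mass.} Let $B$ have flexibility $\nu$
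and $N$ masses, at $0<x_1<\dots<x_N<1$. It has $N$ free eigenvalues. We
claim that $Z_B(\infty)=1/x_1$. Consider the solution of Lemma \ref{lem:Z}
with $z>0$. The function $M$ is nonnegative, and it is affine on an
interval $[x_1,x_1+\ell]$. So $u(x_1)\ge\ell^2M(x_1)/6$. Also
\[
 M(0)=M(x_1)+x_1Q(0),\qquad Q(0)\ge z\,\mu(\{x_1\})\,u(x_1).
\]
The claim follows on letting $z\to\infty$.

Add a mass $\varepsilon$ at a new point $x\in(0,1)$, and let
$\varepsilon\to0$. By Lemma \ref{lem:cont}, the first $N$ pairs
$(\lambda_k,r_k)$ tend to those of $B$, and $\lambda_{N+1}\to\infty$. We
determine $r^*:=\lim r_{N+1}$ in two cases.

(i) If $x>x_1$, then $r^*=1/x_1$. Indeed, let $Z_\varepsilon$ be the
function of Lemma \ref{lem:Z} for the new beam. For any fixed $\lambda>0$
and small $\varepsilon$, monotonicity gives
$Z_\varepsilon(\lambda)\le r_{N+1}\le1/x_1$. Moreover
$Z_\varepsilon(\lambda)\to Z_B(\lambda)$.

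(ii) If $x=x_1/2$, then
\begin{equation}\label{eq:front}
 x<1/r^*\le x_1-x^3/6 .
\end{equation}
To see this, let $g$ be the component of $(t-x)_+$ orthogonal to all the
functions $(t-x_i)_+$. Up to sign, $M_{N+1}$ tends to $g/\|g\|$. On
$[0,x_1]$ we have $g=(t-x)_+$. Hence
\[
 \ip g{t-x}=\|g\|^2,\qquad \ip g{t-x_1}=-x^3/6 .
\]
Subtracting gives $\ip g1>0$, and clearly $\ip g1\le\|g\|\le1$. Since
$1/r^*=\ip gt/\ip g1$, the two identities imply \eqref{eq:front}.

\emph{Step 2: updating the interpolating function.} Call
\[
 V(\lambda)=\frac76+\int\frac\lambda{\lambda+s}\,d\sigma(s)
\]
\emph{admissible} for $B$ if $V(\lambda_k)=r_k$ for $k\le N$, and $\sigma$
is a finite positive measure on $(0,\infty)$ that dominates a positive
multiple of Lebesgue measure on $[1,2]$. Suppose that $V$ is admissible for
$B$ and that $V(\infty)<r^*$. We claim that, for small $\varepsilon$, the
new beam has an admissible function $V_\varepsilon$ with
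$V_\varepsilon(\infty)\to r^*$. We look for it in the form
\[
 V_\varepsilon(\lambda)=V(\lambda)
 +\frac{A\lambda}{\lambda+\sqrt{\lambda_{N+1}}}
 +\int_1^2\frac\lambda{\lambda+s}\,\phi(s)\,ds .
\]
Here $\phi$ lies in the span of the $N$ linearly independent functions
$(\lambda_k^0+s)^{-1}$, where the $\lambda_k^0$ are the eigenvalues of $B$.
The $N+1$ interpolation conditions form a linear system for $(A,\phi)$. As
$\varepsilon\to0$, it tends to the nonsingular system
\[
 \int_1^2\frac{\lambda_k^0}{\lambda_k^0+s}\,\phi(s)\,ds=0\quad(k\le N),
 \qquad A+\int_1^2\phi(s)\,ds=r^*-V(\infty).
\]
So $\phi\to0$ uniformly and $A\to r^*-V(\infty)>0$. This proves the claim.

\emph{Step 3: the construction.} Begin with a unit mass at $x_1=1/4$. Then
$\lambda_1=64/9$ and $r_1=4/3$. A suitable multiple of Lebesgue measure on
$[1,2]$ gives an admissible $V$ with $V(\infty)\le3/2<1/x_1$.

Suppose that the current beam has an admissible $V$ with $V(\infty)<1/x_1$.
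Add a small mass at the first unoccupied rational point of $(x_1,1)$, in a
fixed enumeration of the rationals. By (i) and Step 2, we can arrange that
$V(\infty)<(x_1-x^3/6)^{-1}$, where $x=x_1/2$. Next add a small mass at
$x$. By \eqref{eq:front} and Step 2, we obtain an admissible function with
$V(\infty)<1/x$. Since $x$ is the new leftmost mass, the procedure can be
repeated.

Choose the masses summable. The beams then converge to a beam $(\mu,\nu)$
with an atom at every rational point of $(0,1)$. It is proper and has
infinite spectrum. By Lemma \ref{lem:cont}, a subsequence of the admissible
functions converges to a complete Bernstein function $Z\ge7/6$ with
$Z(\lambda_k)=r_k$ for all $k$. By Lemma \ref{lem:irr}, $Z$ is not
rational. The data of $(\mu,\nu)$ satisfy a) and c) of Theorem
\ref{th:char}, and they satisfy b) with this $Z$. That theorem provides a
beam of length at most $6/7$ with the same data.
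\end{proof}

\section*{Appendix: Point masses and cracks}

At an atom of either measure, $u$ and $M$ are continuous, and
\eqref{eq:sys} means
\[
 u'(x+)-u'(x-)=\nu(\{x\})\,M(x),\qquad
 M'(x+)-M'(x-)=z\,\mu(\{x\})\,u(x).
\]
The first relation describes a rotational spring, the usual model of an
open crack. The second is the jump of the shear force at an attached mass.
An atom of $\nu$ at $L$ makes the clamp elastic. Theorem \ref{th:uniq} thus
determines the positions and sizes of countably many cracks and masses,
together with the unknown profile of the beam.

If $\mu$ vanishes on an interval, $M$ is affine there. The transfer matrix
across the interval then depends on $\nu$ only through its moments of order
$0$, $1$ and $2$. The same holds with $\mu$ and $\nu$ interchanged. This is
an elementary source of non-uniqueness, and it is absent in Theorem
\ref{th:nonuniq}.

\end{document}
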